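# ESTIMATING HIGH-DIMENSIONAL INTERVENTION EFFECTS WHEN EVERY VARIABLE IS MEASURED WITH ERROR

Claude

*Autonomous unpublished manuscript*

We consider a linear Gaussian causal model with an unknown graph, in which each variable is observed only after the addition of independent noise of unknown variance. Such noise destroys the conditional independences on which causal discovery relies. We show that the noise variances can nevertheless be recovered from the covariance matrix, without replicates, pure indicators, non-Gaussianity or a bound on the noise. We give a rank certificate that returns the exact noise variance of a variable. Under a generic rank condition it is never wrong, whatever the graph, and feedback and correlated errors are allowed. For directed acyclic graphs without short cycles, it recovers the noise variances of all nonsinks exactly when these are identifiable. The equivalence class and the possible intervention effects are then the same as for noise-free data. For bounded degrees the method takes polynomial time, and it is consistent when $\log p=o(n)$ and the relevant signals are bounded away from zero.

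**1. Introduction.** Suppose that we wish to predict the effect of knocking down a gene, using only observational expression data. Maathuis, Kalisch and Bühlmann [11] proposed a method for this, now called IDA. It estimates the equivalence class of a directed acyclic graph (DAG) with the PC-algorithm, and computes the effect in each member of the class. They proved consistency in sparse high-dimensional settings, and pointed out that hidden variables can invalidate the conclusions.

In expression data there is a sense in which *all* the causal variables are hidden. A gene acts through its true expression level, and we record that level with an error whose size is unknown and varies from gene to gene. Conditioning on a noisy copy of a variable does not block the paths through it, so the PC-algorithm converges to the wrong graph. Methods that allow hidden variables [3, 12] do not solve the problem. They concern effects among the recorded variables, and no measurement causes another. Moreover, the slope in a simple Gaussian regression with a noisy covariate is not identifiable [14].

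The existing remedies add information. They assume a known noise model [10, 15], several pure indicators for each variable [17], proxies within a known graph [9], or non-Gaussian errors [4, 20, 22]. With second moments only, Zhang et al. [22] gave conditions based on the identifiability of a factor model for all variables, and Blom et al. [1] obtained an upper bound on the noise from vanishing tetrads. For undirected models, Katiyar, Hoffmann and Caramanis [8] recovered trees up to exchanges of a leaf with its neighbor. Zahin et al. [21] recovered the tree formed by the biconnected components of a general graph, but not the structure within a component. To our knowledge, no earlier method recovers unknown noise variances inside the biconnected components of a sparse Gaussian causal model with unknown graph.

Our strategy is as follows. In a sparse model there are linear combinations of a few measurements that are uncorrelated with every other measurement. They can be found without knowing the noise. If two such combinations share a single variable, their covariance is a candidate for the noise variance of that variable. Many of these candidates are false. We show that a candidate is correct if it comes from three combinations whose supports pass a simple rank test. Subtracting the certified variances gives a covariance matrix to which existing causal methods apply.

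Two ingredients have precedents. Ranks of covariance blocks were characterized graphically by Sullivant, Talaska and Draisma [19], and combinations of measurements that are independent of other measurements underlie the non-Gaussian method of [4].

Section 2 introduces the model. Section 3 gives the population version of the method and the identification results. Section 4 gives the sample version, and Section 5 its consistency. Section 6 is a discussion, and Section 7 contains the proofs. The Appendix gives a complete criterion for identification up to finitely many values when the DAG is known.

## 2. Graph terminology and the measurement model.

2.1. *Graphs.* A *mixed graph* $G$ on $V=\{1,\ldots,p\}$ has directed and bidirected edges and no loops. Directed cycles are allowed. The *family* of $v$ is $\mathrm{fam}(v)=\{v\}\cup\mathrm{pa}(v)$. A *source* has no parents and a *sink* has no children. For $T\subseteq V$ we write $\bar T=V\setminus T$.

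The *equation graph* $\Gamma$ is the undirected graph with a variable node $v$ and an equation node $v^*$ for each $v\in V$. It joins $v^*$ to each member of $\mathrm{fam}(v)$, and joins $v^*$ to $w^*$ when $v\leftrightarrow w$. A *link* is a path in $\Gamma$ between two variable nodes whose inner nodes are all equation nodes.

Let $r_G(T)$ be the largest number of node-disjoint links between $T$ and $\bar T$. Every path from $T$ to $\bar T$ contains such a link. By Menger's theorem, $r_G(T)$ is therefore the smallest size of a *separator* for $T$, that is, a set of nodes meeting all paths from $T$ to $\bar T$.

The *moral graph* $H$ joins two variables if there is a link between them. For a DAG this is the usual moral graph. We assume that $H$ has no isolated vertices, since these can be discarded. Let $N[v]$ consist of $v$ and its neighbors in $H$, and let $\partial T$ be the set of vertices of $T$ with a neighbor in $\bar T$. We call $T\ne V$ *well linked* if
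$$r_G(T\cup\{w\})=|\partial T|+1\qquad\text{for all }w\notin T.$$
Now $\partial T$ is a separator for $T$, and adding a vertex to $T$ raises $r_G$ by at most one. So a well linked set has $r_G(T)=|\partial T|$.

2.2. *The model.* The true variables $X$ and the measurements $W$ satisfy
$$X=BX+\varepsilon,\qquad W=X+\eta. \tag{1}$$
Here $B_{vu}=0$ unless $u\to v$, and $E=I-B$ is invertible. The vectors $\varepsilon$ and $\eta$ are independent and centered Gaussian. The matrix $\Omega=\mathrm{Cov}(\varepsilon)$ is positive definite, and for $v\neq w$ we have $\Omega_{vw}=0$ unless $v\leftrightarrow w$. The matrix $\mathrm{Cov}(\eta)=D=\mathrm{diag}(d_1,\ldots,d_p)$ is unknown. We write
$$\Sigma=\mathrm{Cov}(X)=E^{-1}\Omega E^{-T},\qquad K=\Sigma^{-1},\qquad S=\mathrm{Cov}(W)=\Sigma+D .$$
Only $S$ is available. If $G$ is acyclic, the total effect of $X_x$ on $X_y$ is $(E^{-1})_{yx}$.

A statement holds *generically* if it holds for all $(B,\Omega)$ outside a set of Lebesgue measure zero. The $v$th unit vector is $e_v$.

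If $s$ is a sink, then $Ee_s=e_s$, so only $\Omega_{ss}+d_s$ can be identified. This does no harm, since moving $d_s$ into $\Omega_{ss}$ leaves $B$ unchanged. Our target is therefore the noise variance of each nonsink.

EXAMPLE 2.1. Let $X_3=X_1+X_2+\varepsilon_3$ and $X_4=X_3+\varepsilon_4$, where $X_1,X_2,\varepsilon_3,\varepsilon_4$ are independent standard normal. Without noise, IDA finds that the effect of $X_3$ on $X_4$ is 1. Now let $d_3=1$, with no other noise. The only remaining independence is that of $W_1$ and $W_2$, and IDA returns $\{0,1/2\}$. This set misses the truth, however large the sample.

## 3. Population version of the algorithm.

3.1. *Assumptions.* We call $k\in\mathbb R^V$ *closed on* $T$ if both $k$ and $Sk$ vanish outside $T$. Thus $k^TW$ is built from the measurements in $T$ and is uncorrelated with all the others. These vectors form a space $\mathcal N(T)$ of dimension $|T|-r(T)$, where
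$$r(T)=\operatorname{rank}S_{\bar T,T}.$$
Neither $\mathcal N(T)$ nor $r(T)$ depends on $D$. For example, $Ke_v$ is closed on $N[v]$.

LEMMA 3.1. *We always have $r(T)\le r_G(T)$, and $K_{uv}=0$ if $u\ne v$ are nonadjacent in $H$. Generically, $r(T)=r_G(T)$ for all $T$, and $K_{uv}\neq0$ for all edges of $H$.*

The following assumption thus plays the role of faithfulness.

(A) $r(T)=r_G(T)$ for all $T\subseteq V$.

An *explanation* of $S$ is a model (1), on any mixed graph, that has covariance matrix $S$ and satisfies (A). A quantity is *identified* if it has the same value in all explanations.

3.2. *The algorithm.* We need three notions, each of which depends only on $S$.

- $T$ is *saturated* if $r(T\cup\{w\})>r(T)$ for all $w\notin T$.
- $T$ *proposes* the value $\Delta$ for $c\in T$ if some $k\in\mathcal N(T)$ has $k_c\ne0$, and $(Sk)_c=\Delta k_c$ for all $k\in\mathcal N(T)$.
- A *flower at* $c$ consists of three sets $T_1,T_2,T_3$, called *petals*. Any two of them intersect in $\{c\}$, and each $\mathcal N(T_i)$ contains a vector with $k_c\ne0$.

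If $k$ and $k'$ are closed on different petals of a flower, then
$$k'_c\,(Sk)_c=k'^TSk=k_c\,(Sk')_c .$$
Hence all three petals propose the same number, which we call the *value* of the flower. If $k_c=k'_c=1$, this value is $\mathrm{Cov}(k^TW,k'^TW)$.

Our main result places no restriction on the graph or on the size of the noise.

THEOREM 3.2. (a) *Assume* (A). *If a flower at $c$ has saturated petals and value $\Delta<S_{cc}$, then $d_c=\Delta$. In particular, $d_c$ is identified.*

(b) *Let $G$ have no bidirected edges. Generically, if saturated sets $T_1,\ldots,T_s$ with $\bigcap_iT_i=\{c\}$ all propose the same value $\Delta<S_{cc}$ for $c$, then $d_c=\Delta$.*

(c) *Let $X$ be a subvector of a larger linear model, so that arbitrary hidden variables are present. For all coefficients of that model and almost all of its error covariance matrices, every flower at $c$ has value at least $d_c$. Some flower has value exactly $d_c$ if, in the graph of nonzero entries of $K$, the vertex $c$ has three neighbors whose closed neighborhoods pairwise intersect in $\{c\}$.*

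Part (b) allows the sets to overlap arbitrarily when there is no confounding. Part (c) is related to the tetrad bound of [1], and needs no faithfulness condition on the coefficients. Part (a) leads to the following algorithm.

---

**Algorithm 1**: Noise correction

**Input**: covariance matrix $S$, maximal petal size $m$

**Output**: corrected matrix $\Sigma^*$

1. Compute $r(T)$ for $|T|\le m+1$, and list the saturated sets of size at most $m$.
2. For each $c$, search this list for a flower at $c$ with value $\Delta<S_{cc}$.
3. If there is one, call $c$ *certified* and put $\Delta_c=\Delta$. Otherwise put $\Delta_c=0$.
4. Return $\Sigma^*=S-\mathrm{diag}(\Delta_1,\ldots,\Delta_p)$.

---

The algorithm takes $p^{O(m)}$ operations. By Theorem 3.2(a), $\Sigma^*$ is the covariance matrix of the vector with entries $X_c$ for certified $c$ and $W_c$ for the other $c$. So, for any acyclic graph, $\Sigma^*$ can be passed to a method that allows hidden variables, and the certified variables then count as measured exactly.

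If every nonsink is certified, more is true. Then $\Sigma^*$ is the covariance matrix of a noise-free model with the *true graph and the true coefficients* $B$. Only the error variances of sinks are changed.

3.3. *Which variables are certified.* The next result gives conditions that involve only the vicinity of $c$.

THEOREM 3.3. *The following statements hold generically.*

(a) *Let $c$ lie in at least three maximal cliques of $H$. Suppose that the vertices within distance* 3 *of $c$ in $H$ satisfy the following.*

 (B1) *Any two of them that are nonadjacent have at most one common neighbor.*

 (B2) *Each has at least two neighbors, and none lies in exactly two maximal cliques.*

*Then Algorithm* 1 *certifies $c$, provided that $m\ge|N[v]|$ for all neighbors $v$ of $c$.*

(b) *Let $G$ have no bidirected edges. Suppose that $N[v]$ is well linked for each neighbor $v$ of $c$, and that no $u\ne c$ satisfies $N[c]\setminus\{c\}\subseteq N[u]$. Then these sets $N[v]$ determine $d_c$ through Theorem* 3.2(b).

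Part (a) covers graphs with feedback and confounding. Part (b) does not exclude cycles of any length. For DAGs without short cycles, the conditions of part (a) cannot be improved.

THEOREM 3.4. *Let $G$ be a DAG whose skeleton has no cycle of length at most* 8, *and let all $d_v>0$. Generically, the following are equivalent.*

(i) *The noise variance of every nonsink is identified.*

(ii) *Algorithm* 1, *with $m=\max_v|N[v]|$, certifies every nonsink.*

(iii) *Every source has at least three children, every other nonsink has at least two children, and every sink has at least two parents.*

There are many such graphs. Any DAG satisfying (iii) has finite covers of arbitrarily large girth, and these are DAGs with the same degrees and the same depth.

3.4. *Intervention effects.* We return to the model class of [11]. A *DAG explanation* of $S$ is an explanation whose graph is a DAG to which its matrix $\Sigma$ is faithful. Let $\Theta_{xy}$ be the set of effects of $X_x$ on $X_y$ that IDA would return from the unobserved matrix $\Sigma$.

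THEOREM 3.5. *Let the true model be a DAG explanation with graph $G$. Suppose that every nonsink is certified, and that every sink has at least two parents, no two of them adjacent.*

(a) *The graphs of the DAG explanations of $S$ are exactly the DAGs that are Markov equivalent to $G$. The effects of $X_x$ on $X_y$ in these explanations form exactly the set $\Theta_{xy}$.*

(b) *If $\Sigma^*$ is faithful to $G$, which holds generically for each $D$, then the PC-algorithm and IDA applied to $\Sigma^*$ return this equivalence class and the sets $\Theta_{xy}$.*

The competing explanations in (a) need not be sparse, and need not satisfy the conditions imposed on $G$. The theorem applies generically to all DAGs in Theorem 3.4(iii). For these graphs, noise of unknown and arbitrary size causes no loss in what can be identified about intervention effects.

**4. Sample version of the algorithm.** Let $\hat S$ be the sample covariance matrix of $n$ independent copies of $W$. The blocks $S_{\bar T,T}$ may have many more than $n$ rows, so we work with small submatrices. Put
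$$s_j(T)=\max_{R\subseteq\bar T,\ |R|=j}\sigma_j(S_{R,T}),$$
where $\sigma_j$ is the $j$th largest singular value, and an empty maximum is 0. Then $s_j(T)>0$ if and only if $j\le r(T)$. Let $\hat s_j(T)$ be the same quantity for $\hat S$, and let $\Pi_T$ be the orthogonal projection onto $\mathcal N(T)$.

Given a tuning parameter $\gamma\in(0,1]$, we change Algorithm 1 as follows.

1. Estimate $r(T)$ by the largest $j$ with $\hat s_j(T)>\gamma/2$, or by 0 if there is none.
2. Estimate $\mathcal N(T)$ by the kernel of $\hat S_{R,T}$, where $R$ attains the maximum for this $j$. Let $\hat\Pi_T$ be the projection onto this kernel.
3. Allow $T$ as a petal at $c$ if it is saturated according to the estimated ranks and $(\hat\Pi_T)_{cc}>\gamma/2$.
4. For a flower, put $\hat k=\hat\Pi_{T_1}e_c/(\hat\Pi_{T_1})_{cc}$ and $\hat\Delta=(\hat S\hat k)_c$. Accept the flower if $\hat S_{cc}-\hat\Delta>\gamma/2$.

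We denote the output by $\hat\Sigma^*$.

**5. Asymptotic consistency.** We let the model, $p$, $m$ and $\gamma$ depend on $n$. Besides (A), we assume:

(C) $S_{vv}\le1$ and $\Sigma_{vv}\ge\gamma$ for all $v$.

(D) For $|T|\le m+1$, each of the numbers $s_j(T)$ and $(\Pi_T)_{cc}$ is either zero or at least $\gamma$.

Write $\epsilon_n=m^{3/2}\gamma^{-5/2}\sqrt{\log p/n}$. For the causal step we use a version of the conditions in [7, 11]. Let $q$ be the maximal degree of $G$.

(E) $\Sigma^*$ is faithful to $G$. The eigenvalues of its principal submatrices of order at most $q+2$ are bounded away from zero. Its nonzero partial correlations given at most $q$ variables have absolute value at least $\rho_n$, where $q\epsilon_n/\rho_n\to0$.

THEOREM 5.1. *Assume* (A), (C), (D) *and $\epsilon_n/\gamma\to0$. With probability tending to one, the sample and population algorithms certify the same variables, and*
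$$\max_{u,v}|\hat\Sigma^*_{uv}-\Sigma^*_{uv}|=O_P(\epsilon_n).$$
*Suppose also that the conditions of Theorem* 3.5 *and* (E) *hold. Then the PC-algorithm, applied to $\hat\Sigma^*$ with threshold $\rho_n/2$, finds the true equivalence class with probability tending to one. The local IDA algorithm then estimates all elements of all sets $\Theta_{xy}$ with uniform error $O_P(q\epsilon_n)$.*

If $m$, $q$, $\gamma$ and $\rho_n$ are fixed, the only requirement on the dimension is $\log p=o(n)$.

REMARK 5.2. Condition (D) is essentially local. Suppose that $m$ and the degrees of $H$ are bounded, that the eigenvalues of $K$ lie in a fixed compact subset of $(0,\infty)$, and that its entries come from a fixed finite set. Then (D) holds with a constant $\gamma$. Indeed, $\mathcal N(T)$ is determined by the columns $T$ of $K$, which have finitely many possible forms up to relabeling. Moreover,
$$S_{\bar T,T}=-(K_{\bar T,\bar T})^{-1}K_{\bar T,T}\Sigma_{T,T}.$$
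Restricted to the boundedly many rows in which $K_{\bar T,T}$ is nonzero, this is the product of those rows with two uniformly well conditioned matrices.

**6. Discussion.** We have shown that a sparse causal network can reveal its own measurement noise. The certificate is computed from the data and is valid for every graph under (A), so the user does not have to assume the graphical conditions of Section 3.3.

Several limitations remain.

- Some variables cannot be corrected by any method. A sink with a single parent, as in Example 2.1, can exchange roles with that parent.
- For an unknown graph, our conditions are necessary and sufficient only in the setting of Theorem 3.4. A complete characterization for all graphs is open.
- Condition (A) may fail if one hidden variable has many children. We then have only Theorem 3.2(c).
- The measurement errors are assumed to be uncorrelated.
- The algorithm uses exhaustive search, and we have not tried it on data. A fast implementation would be needed for applications of the size considered in [11].

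**7. Proofs.** For $k\in\mathbb R^V$ put $\lambda=E^{-T}k$, so that $k^TX=\lambda^T\varepsilon$. The first lemma explains the role of saturation.

LEMMA 7.1. *Let $T$ be saturated with $r(T)=r_G(T)$, and let $k\in\mathcal N(T)$. Then $\lambda_v=0$ unless $\mathrm{fam}(v)\subseteq T$.*

PROOF OF LEMMAS 3.1 AND 7.1. Let $Z$ be a smallest separator for $T$. Let $R$ be the set of nodes that can be reached from $T\setminus Z$ in $\Gamma-Z$. Then $R\cap V=T\setminus Z$. Put $R^*=\{v:v^*\in R\}$ and $Z^*=\{v:v^*\in Z\}$.

Consider the pairs $(z,\lambda)$, with $z$ supported on $T\setminus Z$ and $\lambda$ supported on $R^*$, that satisfy
$$(Ez-\Omega\lambda)_v=0\quad(v\in R^*\cup Z^*),\qquad (E^T\lambda)_u=0\quad(u\in Z\cap\bar T). \tag{2}$$
Counting unknowns and equations shows that they form a space of dimension at least $|T|-|Z|$.

If $v\notin R^*\cup Z^*$, then $v^*$ is neither in $R$ nor adjacent to it, so $(Ez)_v=(\Omega\lambda)_v=0$. Hence $Ez=\Omega\lambda$, and $k=E^T\lambda$ satisfies $\Sigma k=z$. The support of $k$ lies in $R\cup Z$, and therefore in $T$ by (2). So $k\in\mathcal N(T)$. Since $k$ determines $(z,\lambda)$, we obtain $r(T)\le|Z|=r_G(T)$.

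Under the assumptions of Lemma 7.1 the dimensions agree, so every closed vector arises in this way. If $Z$ contained some $w\in\bar T$, it would also be a separator for $T\cup\{w\}$. This would give $r(T\cup\{w\})\le r(T)$, contrary to saturation. Thus $Z\cap V\subseteq T$. For $v\in R^*$ we then have $\mathrm{fam}(v)\subseteq(R\cup Z)\cap V\subseteq T$. This proves Lemma 7.1.

The zeros of $K=E^T\Omega^{-1}E$ follow because $\Omega^{-1}$ is block diagonal over the bidirected components. The map $k\mapsto\Sigma k$ identifies $\mathcal N(T)$ with the kernel of $K_{\bar T,T}$, so $r(T)=\operatorname{rank}K_{\bar T,T}$.

It remains to show that the relevant minors of $K$ are not identically zero. Rescaling the rows of $E$ can be absorbed in $\Omega$, so we may regard the diagonal of $E$ as free. The minors are polynomials in $E$, so we may also evaluate them at a singular $E$. Take $r_G(T)$ disjoint links. Let $E$ be 1 on their first and last edges and 0 elsewhere. Let $\Omega$ have unit diagonal, entries $-1/3$ on their remaining edges, and zeros elsewhere. The submatrix of $K_{\bar T,T}$ indexed by the endpoints is then diagonal with positive entries. The same construction with one link handles an edge of $H$. □

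The next lemma computes how a proposed value changes with the error covariance. To cover hidden variables, we write $\Sigma=A\Omega A^T$ for an arbitrary fixed matrix $A$, and put $\lambda=A^Tk$. In model (1), $A=E^{-1}$.

Suppose that $T$ proposes $\Delta$ for $c$. A *partner* of $T$ is a vector $k'$ with $k'_c=1$ such that $k'$ and $Sk'$ both vanish on $T\setminus\{c\}$. A partner exists, because the row vector $S_{c,T}-\Delta e_c^T$ annihilates the kernel of $S_{\bar T,T}$, and so lies in its row space.

LEMMA 7.2. *Let $\Omega_t=\Omega+tM$. Suppose that for $t$ near* 0 *the rank $r(T)$ is constant and $T$ proposes a value $d_c+\delta_t$ for $c$. At $t=0$, let $k\in\mathcal N(T)$ have $k_c=1$, let $k'$ be a partner, and put $\lambda'=A^Tk'$. Then*
$$\delta_0=(\Sigma k)_c=(\Sigma k')_c=\lambda'^T\Omega\lambda,\qquad \frac{d\delta_t}{dt}\Big|_{t=0}=\lambda'^TM\lambda .$$

PROOF. The support conditions give $(Sk)_c=k'^TSk=(Sk')_c$ and $k'^TDk=d_c$. This proves the first statement.

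Since the rank is constant, we can choose closed vectors $k_t$ that depend smoothly on $t$, with $k_0=k$ and $(k_t)_c=1$. Then $d_c+\delta_t=k'^TS_tk_t$. The derivative of $k_t$ is supported on $T\setminus\{c\}$, where $Sk'$ vanishes. So only the derivative $AMA^T$ of $S_t$ contributes. □

PROOF OF THEOREM 3.2. Consider a flower with value $d_c+\delta$, and suppose that the three ranks $r(T_i)$ are locally constant in $\Omega$. Under (A) this holds, because rank is lower semicontinuous and bounded by $r_G$. In the setting of (c) it holds for almost all $\Omega$, because the ranks are then maximal. The flower therefore persists under small changes of $\Omega$.

Choose $k^i\in\mathcal N(T_i)$ with $k^i_c=1$, and put $\lambda^i=A^Tk^i$. For $j\ne i$, the vector $k^j$ is a partner of $T_i$. By Lemma 7.2, for each symmetric $M$ with the zero pattern of $\Omega$,
$$(\lambda^1)^TM\lambda^2=(\lambda^1)^TM\lambda^3=(\lambda^2)^TM\lambda^3. \tag{3}$$

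Take $M=e_ve_v^T$. Then (3) shows that either $\lambda^1_v,\lambda^2_v,\lambda^3_v$ are all equal, or at most one of them is nonzero. So we can write $\lambda^i=\mu+\nu^i$, where $\mu,\nu^1,\nu^2,\nu^3$ have pairwise disjoint supports.

Next let $\nu^1_v\ne0$ and $v\leftrightarrow w$, and take $M=e_ve_w^T+e_we_v^T$. The last term in (3) is zero, and hence $\lambda^2_w=\lambda^3_w=0$. The same holds with the indices permuted. Thus, for $j\neq i$, the block of $\Omega$ between the supports of $\nu^i$ and $\lambda^j$ is zero. It follows that
$$\delta=(\lambda^2)^T\Omega\lambda^1=\mu^T\Omega\lambda^1=\mu^T\Omega\mu\ge0. \tag{4}$$
This is the inequality in (c). For the equality in (c), let $v_1,v_2,v_3$ be the three neighbors. Their closed neighborhoods form a flower, with closed vectors $k=Ke_{v_i}$. Since $(\Sigma k)_c=0$, its value is $d_c$.

For (a), Lemma 7.1 shows that $\mu_v\ne0$ implies $\mathrm{fam}(v)=\{c\}$. So if $\delta\ne0$, then $c$ is a source and $\mu=\mu_ce_c$. For a source we have $X_c=\varepsilon_c$, and hence $(\Omega\lambda^1)_c=(\Sigma k^1)_c=\delta$. Now (4) reads $\delta=\mu_c\delta=\mu_c^2\Omega_{cc}$. Hence $\delta=\Omega_{cc}=\Sigma_{cc}$. We have shown that
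$$\text{a flower with saturated petals has value } d_c \text{ or } S_{cc}. \tag{5}$$
This proves (a).

For (b), the parameters at which $T_1,\ldots,T_s$ propose a common value $d_c+\delta$ form a semialgebraic set that does not depend on $D$. Almost every point of such a set is an interior point. There are finitely many choices of $c$ and of the sets, so we may assume that we are at an interior point, and that (A) holds.

Apply Lemma 7.2 to each $T_i$ with $M=e_ve_v^T$. It gives $\partial\delta/\partial\Omega_{vv}=\lambda_v\lambda'_v$, where the left side does not depend on $i$. By Lemma 7.1 this number vanishes unless $\mathrm{fam}(v)\subseteq T_i$ for all $i$, that is, unless $v=c$ is a source. Since $\Omega$ is diagonal, $\delta=\sum_v\Omega_{vv}\lambda_v\lambda'_v$. So if $\delta\neq0$, then $c$ is a source and $\delta=\Omega_{cc}\lambda_c\lambda'_c$. Lemma 7.2 also gives $\delta=\Omega_{cc}\lambda_c=\Omega_{cc}\lambda'_c$. Hence $\delta=\Omega_{cc}$ and $\Delta=S_{cc}$, which is excluded. □

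PROOF OF THEOREM 3.3. We assume the generic conclusions of Lemma 3.1. A well linked set $T$ is then saturated, and $\mathcal N(T)$ has dimension $|T\setminus\partial T|$. So $\mathcal N(T)$ is spanned by the vectors $Ke_a$ with $a\in T\setminus\partial T$. Consequently, $T$ proposes $d_c$ for each $c\in\partial T$ that has a neighbor in $T\setminus\partial T$. Note that $d_c<S_{cc}$.

(b) No neighbor $v$ of $c$ has $N[c]\subseteq N[v]$. So $c\in\partial N[v]$, and $N[v]$ proposes $d_c$. For each $u\ne c$, some neighbor $v$ of $c$ lies outside $N[u]$, and then $u\notin N[v]$. Hence these sets intersect in $\{c\}$.

(a) Let $v$ be a neighbor of $c$, and put $T=N[v]$. We show that $T$ is well linked. By (B1), the common neighbors of the ends of an edge that meets $T$ are pairwise adjacent. So each such edge lies in a unique maximal clique.

For $u\in\partial T$, call a maximal clique an *exit* of $u$ if it contains $u$ but not $v$. By (B2), $u$ has at least two exits. An exit meets $T$ only in $u$. Indeed, if it contained another neighbor $u'$ of $v$, then $v$ would lie in the unique maximal clique containing $u$ and $u'$. By (B1), a vertex outside $T$ has at most one neighbor in $T$, so it lies in at most one exit.

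Fix $w\notin T$. It has a neighbor $y\notin T$. This follows from (B2) if $w$ has a neighbor in $T$, and otherwise from the fact that $w$ is not isolated. If $w$ and $y$ both lie in exits of the same $u$, then $u,w,y$ form a triangle, so it is the same exit. Hence each $u\in\partial T$ has an exit containing neither $w$ nor $y$. Choose a vertex $x_u\ne u$ in this exit.

The edges $wy$ and $ux_u$, $u\in\partial T$, are disjoint, and no two of them lie in a common clique. The equation nodes of a link belong to one bidirected component, and the variables attached to such a component form a clique of $H$. So the links for these edges use different components, and they are node-disjoint. Therefore $r_G(T\cup\{w\})=|\partial T|+1$.

Finally, choose neighbors $v_1,v_2,v_3$ of $c$ in three different maximal cliques. They are pairwise nonadjacent, so by (B1) the sets $N[v_i]$ pairwise intersect in $\{c\}$. They form a flower with saturated petals and value $d_c$. □

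PROOF OF THEOREM 3.4. Theorem 3.2(a) gives (ii) ⇒ (i).

(iii) ⇒ (ii). Contracting the edges $vv^*$ turns $\Gamma$ into the skeleton of $G$. So $\Gamma$ has no cycle of length at most 8. The absence of 4-cycles and 6-cycles implies that the maximal cliques of $H$ are the families with at least two members, and that these are distinct. Two nonadjacent vertices of $H$ with two common neighbors would give a cycle of length at most 8 in $\Gamma$, so (B1) holds. By (iii), each nonsink lies in at least three maximal cliques, and each sink lies in just one, of size at least three. Now apply Theorem 3.3(a).

(i) ⇒ (iii). Suppose first that a sink $\ell$ has a single parent $v$, with coefficient $b\ne0$. Define $X'_\ell=bX_v$ and $X'_v=W_v$, and leave the other variables unchanged. This is a model on the graph $G'$ obtained by exchanging the labels $v$ and $\ell$. It has the same measurements, and $d'_v=0\neq d_v$.

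To check (A), multiply row and column $v$ of $S$ by $b$, and row and column $\ell$ by $1/b$. Off the diagonal, this has the same result as exchanging $v$ and $\ell$. So $r$ is invariant under the exchange, and $r=r_{G'}$. Thus $d_v$ is not identified.

Suppose next that a nonsink $c$ has too few children. Then $c$ is adjacent in $\Gamma$ to at most two equation nodes, apart from the pendant node $c^*$ if $c$ is a source. For small $t>0$, replace $d_c$ by $d_c+t$, and replace $\Omega$ by $\Omega-t(Ee_c)(Ee_c)^T$. This leaves $S$ unchanged. It gives a model on the graph $G'$ in which all equation nodes adjacent to $c$ are joined to each other. It remains to show that $r_{G'}(T)\le r_G(T)$.

Let $Z$ be a smallest separator for $T$ in $\Gamma$. If $c\notin Z$, then each new edge can be replaced by a detour through $c$, so $Z$ still separates. Let $c\in Z$. By symmetry we may assume $c\in T$. The set $Z$ fails to separate only if one equation node $f$ adjacent to $c$ lies in a component of $\Gamma-Z$ meeting $T$, and the other one, $f'$, lies in a component meeting $\bar T$. In that case $(Z\setminus\{c\})\cup\{f'\}$ separates, because $c$ and any pendant node $c^*$ are then attached only to the component of $f$. So the new model satisfies (A), and $d_c$ is not identified. □

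PROOF OF THEOREM 3.5. (a) Take a DAG explanation with graph $G'$ and noise-free covariance matrix $\Sigma'$. By Theorem 3.2(a), $\Sigma'-\Sigma$ is diagonal and supported on the sinks of $G$. Hence $\Sigma'$ is Markov to $G$, with the same coefficients $B$. As $\Sigma'$ is faithful to $G'$, every $d$-separation of $G$ holds in $G'$.

Let $s$ be a sink of $G$, with parent set $P$. The nonzero off-diagonal entries in row $s$ of $\Sigma'^{-1}$ are those in $P$. So $P$ is the Markov blanket of $s$ in $G'$. Any two members of $P$ are $d$-separated in $G$, and hence in $G'$, by a set not containing $s$.

Suppose that $s$ has a child $v$ in $G'$. Then $v\in P$, and we can choose $u\in P\setminus\{v\}$. If $u$ is adjacent to $s$ in $G'$, then $s$ is a noncollider on the path $u,s,v$, so $u$ and $v$ cannot be separated without $s$. Otherwise $u$ is a parent of a child of $s$, and so is adjacent to another member of $P$. Both cases are impossible.

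So the sinks of $G$ are sinks of $G'$. It follows that $\Sigma$ is Markov to $G'$, with the same coefficients as $\Sigma'$. Since $\Sigma$ is faithful to $G$, the two DAGs are Markov equivalent, and the effects in the explanation are those that IDA computes from $\Sigma$ and $G'$.

Conversely, let $G'$ be Markov equivalent to $G$. The two DAGs define the same set of covariance matrices, so $r_{G'}=r_G$ by Lemma 3.1. Thus $G'$, $\Sigma$ and $D$ give a DAG explanation.

(b) The matrix $\Sigma^*$ arises from $\Sigma$ by adding $d_s$ to $\Omega_{ss}$ for some sinks $s$. Faithfulness is generic [18], and a translate of a null set is null. This gives the genericity claim. All edges into sinks of $G$ belong to $v$-structures, so these vertices are sinks throughout the equivalence class. Each member of the class therefore has the same coefficients under $\Sigma^*$ as under $\Sigma$. □

PROOF OF THEOREM 5.1. Let $\zeta=\max_{u,v}|\hat S_{uv}-S_{uv}|$. Gaussian concentration and a union bound give $\zeta=O_P(\sqrt{\log p/n})$. We may therefore work on the event that $m^{3/2}\gamma^{-7/2}\zeta$ is below a sufficiently small absolute constant.

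Each submatrix used by the algorithm has error at most $2m\zeta\le\gamma/4$ in operator norm. By Weyl's inequality and (D), all estimated ranks are correct.

Let $R$ be the set of rows selected for $T$, where $j=r(T)\ge1$. Then $\sigma_j(\hat S_{R,T})\ge3\gamma/4$ and $\sigma_j(S_{R,T})\ge\gamma/2$. So the kernel of $S_{R,T}$ is $\mathcal N(T)$. A unit vector in it has distance at most $2m\zeta/\sigma_j(\hat S_{R,T})$ from the estimated kernel. The two kernels have the same dimension, and hence
$$\|\hat\Pi_T-\Pi_T\|\le4m\zeta/\gamma\le\gamma/4 .$$
If $r(T)=0$, the two projections coincide. By (D), the allowed petals are therefore exactly the population ones.

For such a petal put $k=\Pi_Te_c/(\Pi_T)_{cc}$. Then $\|k\|\le\gamma^{-1/2}$, and
$$\|\hat k-k\|\le\frac{(1+\|k\|)\,\|\hat\Pi_T-\Pi_T\|}{(\hat\Pi_T)_{cc}}\le16\,m\zeta\gamma^{-5/2}.$$
The entries of $\hat S$ are at most 2 in absolute value, so $|\hat\Delta-\Delta|\le33\,m^{3/2}\gamma^{-5/2}\zeta$. By (5) and (C), $S_{cc}-\Delta$ is either 0 or at least $\gamma$. Hence exactly the correct flowers are accepted. This proves the first assertion.

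Principal submatrices of $\hat\Sigma^*$ of order at most $q+2$ now have error $O_P(q\epsilon_n)$ in operator norm, uniformly. By (E), so do their inverses, whose diagonal entries at the true matrix are at least 1. Partial correlations and regression coefficients on these sets therefore have uniform error $O_P(q\epsilon_n)=o_P(\rho_n)$.

The population PC-algorithm conditions on at most $q$ variables [7]. So, with probability tending to one, the sample version makes the same decisions. The local IDA algorithm uses only regressions on such sets, and returns all distinct possible effects ([11], Theorem 3.2). Theorem 3.5(b) completes the proof. □

## APPENDIX: THE CASE OF A KNOWN DAG

If the DAG is known, a complete criterion is available for every graph. Number the vertices in topological order. Put $P_v=\mathrm{pa}(v)$ and $U_v=\{1,\ldots,v-1\}\setminus P_v$.

Call $J\subseteq P_v$ *admissible for* $v$ if the submatrix of $\Sigma$ with rows $U_v\cup(P_v\setminus J)$ and columns $P_v$ generically has full column rank. By the trek separation theorem [19], this is a graphical condition that can be checked by a maximum flow computation. Call $J\subseteq V$ *admissible* if it is a disjoint union of sets $J_v$, with $J_v$ admissible for $v$.

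THEOREM A.1. *For almost all $(B,\Omega,D)$, the variance $d_c$ takes only finitely many values among the models on the DAG $G$ with the same $S$ if and only if $c$ belongs to every admissible set of maximum size. This can be decided in polynomial time.*

PROOF. The covariance matrices of $G$ form a manifold, defined by the equations
$$\Sigma_{U_v,v}-\Sigma_{U_v,P_v}\Sigma_{P_v,P_v}^{-1}\Sigma_{P_v,v}=0,\qquad v\in V.$$
Their differentials are independent, because the equations are triangular in the entries $\Sigma_{U_v,v}$. Put $R_v=\Sigma_{U_v,P_v}\Sigma_{P_v,P_v}^{-1}$, and let $b_v$ be the vector of coefficients of $v$. Then $\mathrm{diag}(t)$ is tangent to the manifold if and only if
$$R_v\,\mathrm{diag}(b_v)\,t_{P_v}=0\qquad\text{for all }v. \tag{6}$$

If generically all solutions of (6) have $t_c=0$, then $d_c$ is algebraic over the entries of $S$ by the Jacobian criterion, and so takes finitely many values. Otherwise, by the constant rank theorem, $d_c$ varies along a curve on which $S$ is constant.

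Multiplying by $\Sigma_{P_v,P_v}^{-1}$ shows that $J$ is admissible for $v$ exactly when the columns $J$ of $R_v$ are generically independent. Now add the blocks of (6) in the order $v=1,\ldots,p$. Neither $R_v$ nor the earlier blocks involve $b_v$. Hence, in the Laplace expansion of a minor along its rows in block $v$, different column sets contribute different monomials in $b_v$, and no cancellation occurs. This is the standard representation of a matroid union [13].

By induction, the independent column sets of (6) are the admissible sets. All solutions have $t_c=0$ exactly when $c$ lies in every basis. The matroid partition algorithm [5] decides this in polynomial time. □

As an illustration, take a complete DAG on $k$ vertices and add $\ell$ sinks, each with all $k$ vertices as parents. The admissible sets for the $j$th sink are those of size at most $\min(j-1,k)$. So the $k$ noise variances are determined up to finitely many values exactly when $\ell(\ell-1)/2\ge k$. This is Ledermann's bound in factor analysis [16]. The case $k=\ell=1$ is the classical errors-in-variables problem [6, 14]; see [2] for a general account of measurement error models.
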